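\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\title{\textbf{On the preservation of sectional and Ricci curvature signs by natural geometric flows}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ricci flow preserves neither nonnegative sectional curvature nor nonnegative Ricci curvature in dimensions $n\ge4$. This work shows that no other local parabolic flow of Riemannian metrics preserves either condition. The same holds for nonpositive sectional curvature when $n\ge3$. Flows are defined axiomatically, by locality, covariance and smoothness, with no restriction on their order or their nonlinearity. We prove that a flow preserving one of these conditions is linearly trivial on the cross-section of the cylinder $S^{n-1}\times\R$ (respectively $H^{n-1}\times\R$), where it acts only by scalings and diffeomorphisms. For Ricci curvature the triviality is nonlinear and holds on every cylinder with Ricci-positive cross-section. We also show that a flow preserving nonnegative curvature operator must agree to first order with a multiple of Ricci flow on the cross-section of the round cylinder, again up to scalings and diffeomorphisms.

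The main tools are the Peetre--Slov\'ak theorem, a classification of invariant operators obeying a positive maximum principle, flat strips in Cheeger quotients, and unique continuation for conformal Killing tensors.
\end{abstract}

\section{Introduction}
The question of which curvature conditions are preserved by a geometric flow is usually asked for a fixed equation. In this paper the condition is fixed and the equation is the unknown. Apart from standard Riemannian geometry and two theorems quoted in full, the exposition is self-contained.

\subsection{Curvature conditions and geometric flows}
Hamilton proved that the Ricci flow $\partial_tg=-2\Ric$ preserves $\sec\ge0$ and $\Ric\ge0$ on closed $3$-manifolds~\cite{H82}, and nonnegativity of the curvature operator, $\Rm\ge0$, in every dimension~\cite{H86}. Further invariant conditions were found later~\cite{BS,Wil} and led to the differentiable sphere theorem.

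The two most classical conditions are lost in dimension four and above. Noncompact examples were given by Ni~\cite{Ni} for sectional curvature and by Knopf~\cite{Kn} for Ricci curvature. Closed examples are due to B\"ohm and Wilking~\cite{BW}, M\'aximo~\cite{Ma}, and Bettiol and Krishnan~\cite{BK19,BK23}. The recent paper~\cite{DGZ} completes the homogeneous picture, and lists $4,6,7,12,13,24$ as the dimensions in which the strict condition $\sec>0$ had been shown not to be preserved.

All these results concern one equation, and they leave open whether another one does better. There are many candidates: the Ricci--Bourguignon flows~\cite{RB}, higher order flows~\cite{BH,St}, and fully nonlinear ones such as the cross curvature flow, which was designed for negatively curved $3$-manifolds~\cite{CH}. A smoothing flow that keeps a lower bound on sectional or Ricci curvature would be a valuable tool. Petrunin~\cite[\S9]{Pt} has pointed out how much is lost, in Alexandrov geometry, for want of any deformation procedure that keeps such a bound. We know of no earlier result that addresses all local flows at once.

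\subsection{Structure of the work and main results}
We consider equations $\partial_tg=T(g)$ in which $T$ is local, covariant and smooth (Definition~\ref{def_flow}), and is defined near all metrics that satisfy the given condition and have nonvanishing scalar curvature. Our final result (Theorem~\ref{thm_main}) is the following.
\begin{quote}\itshape
No such flow that is parabolic preserves $\sec\ge0$ or $\Ric\ge0$ in dimension $n\ge4$, or $\sec\le0$ in dimension $n\ge3$.
\end{quote}
The dimension bounds are optimal. Parabolicity is needed at only one metric, the cylinder $b+dr^2$ over a space form $(B,b)$. In fact we show that a flow preserving one of the three conditions satisfies
\begin{equation}\label{frozen}
DT_{b+dr^2}(k)=c\,k+\Lie_{W(k)}b
\end{equation}
for every symmetric $2$-tensor $k$ on $B$, where $c$ is a constant and $W$ is a linear differential operator. Modulo diffeomorphisms, the linearized flow then multiplies all perturbations of the cross-section by the same factor $e^{ct}$. So it does not smooth them, whatever notion of parabolicity one prefers.

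Section~\ref{sec_setup} contains the axioms and reduces the problem to differential operators of locally finite order.

Section~\ref{sec_linear} proves the first classification result (Theorem~\ref{thm_linear}). On the cross-section of the cylinder, a flow preserving $\Rm\ge0$, $\sec\ge0$ or $\sec\le0$ linearizes to a multiple of Ricci flow, up to terms of the form~\eqref{frozen}. The argument is a tensorial version of the classical fact that local operators with a positive maximum principle have order two~\cite{Co}. It already settles the case $\sec\le0$.

Section~\ref{sec_sec} shows that the multiple vanishes for $\sec\ge0$ and $n\ge4$. The test metrics are Cheeger quotients~\cite{Ch}, of the kind used by Grove and Ziller~\cite{GZ}, on which Bettiol and Krishnan~\cite{BK19} computed the Ricci flow. Their work is the closest to ours. An unknown flow cannot be computed, so we use instead the formula for the variation of curvature along a flat totally geodesic surface, familiar from the Hopf conjecture~\cite{BDS}.

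Section~\ref{sec_ric} treats $\Ric\ge0$, where the conclusion is nonlinear (Theorem~\ref{thm_ric}). Section~\ref{sec_main} draws the consequences and gives examples. Two appendices contain the technical results on closing up germs of metrics and on harmonic functions.

\section{Geometric setup}\label{sec_setup}

\paragraph{Notations.}
Throughout, $n\ge3$ and $m=n-1$. We put $K_g(v,w)=R_g(v,w,w,v)$, which is the sectional curvature when $v,w$ are orthonormal, and $\Delta=\tr\nabla^2$. The derivatives at $s=0$ of $K$, $\Ric$, $\Delta$ along $g+sh$ are written $K'_g[h]$, $\Ric'_g[h]$, $\Delta'_g[h]$.

We recall some variation formulas~\cite[Ch.~1]{Besse}. On a product $b+dr^2$, for $Y$ tangent to the first factor,
\begin{equation}\label{varK}
K'[h](Y,\partial_r)=-\tfrac12\Big(\nabla^2_{r,r}h(Y,Y)+\nabla^2_{Y,Y}h(\partial_r,\partial_r)-2\nabla^2_{Y,r}h(Y,\partial_r)\Big).
\end{equation}
For any metric $b$ and function $\varphi$,
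\begin{equation}\label{varLap}
\Delta'_b[S]\varphi=-\langle S,\Hess\varphi\rangle-\langle\dv S-\tfrac12d\tr S,d\varphi\rangle.
\end{equation}
If $b$ has dimension $m$ and constant curvature $\kappa$, the Lichnerowicz Laplacian is
\begin{equation}\label{Lich}
\Delta_Lk=\Delta k+2\kappa(\tr k)\,b-2m\kappa\,k .
\end{equation}
It satisfies $\Delta_L\Hess\varphi=\Hess\Delta\varphi$, and $\Delta_Lk$ differs from $-2\Ric'_b[k]$ by a Lie derivative of $b$.

\subsection{Natural flows and the Peetre--Slov\'ak theorem}
Let $\CC$ be one of the conditions $\sec\ge0$, $\Ric\ge0$, $\Rm\ge0$, $\sec\le0$. A metric is \textbf{admissible} if it satisfies $\CC$ and its scalar curvature vanishes nowhere. Fix an open $O(n)$-invariant set $\mathcal O$ of algebraic curvature tensors that contains the curvature tensors of all admissible metrics.

\begin{defn}\label{def_flow}
A \textbf{natural flow} is an equation $\partial_tg=T(g)$, where $T$ assigns a symmetric $2$-tensor to each Riemannian $n$-manifold with curvature in $\mathcal O$, subject to two requirements.
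\begin{enumerate}
\item \textbf{Locality and covariance.} $T(\psi^*g)=\psi^*T(g)$ for every open embedding $\psi$.
\item \textbf{Smoothness.} If $g_s(x)$ is jointly smooth in $x$ and finitely many parameters $s$, then so is $T(g_s)(x)$.
\end{enumerate}
\end{defn}

We do not ask that $T$ be homogeneous, polynomial, quasilinear or of bounded order. It may be singular at flat metrics. Local finiteness of the order follows from the next theorem~\cite{Sl,KMS}. We quote it from~\cite[\S2.2]{KMM}, where the same two requirements are used to classify renormalization counterterms.

\begin{thm}[Peetre--Slov\'ak]
Let $\Psi$ map the sections of one smooth bundle to the sections of another over the same base. Suppose that $\Psi(s)(x)$ depends only on the germ of $s$ at $x$, and that $\Psi$ takes smooth families to smooth families. Then, near any given point and for sections whose jets are close to those of a given one, $\Psi(s)(x)$ is a smooth function of a jet $j^N_xs$ of finite order.
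\end{thm}

We apply this to $\chi(R_g)\,T(g)$, extended by zero to all metrics. Here $\chi$ is an invariant cutoff with support in $\mathcal O$, equal to $1$ near the curvature tensor under consideration. It follows that the linearization $DT_g$ is a linear differential operator, of locally bounded order, whose coefficients depend smoothly on the jets of $g$. By covariance it commutes with the isometries of $g$, and
\begin{equation}\label{gauge}
DT_g(\Lie_Vg)=\Lie_V\big(T(g)\big).
\end{equation}

\subsection{Tangency and parabolicity}
We use preservation of $\CC$ only through an infinitesimal consequence, which does not presuppose that solutions exist.

\begin{defn}
The flow is \textbf{tangent} to $\CC$ if the following holds on every closed admissible $(M,g)$.
\begin{itemize}
\item For $\sec\ge0$ or $\Rm\ge0$: $K'_g[T(g)](v,w)\ge0$ whenever $K_g(v,w)=0$.
\item For $\sec\le0$: $K'_g[T(g)](v,w)\le0$ whenever $K_g(v,w)=0$.
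\item For $\Ric\ge0$: $\Ric'_g[T(g)](v,v)\ge0$ whenever $\Ric_g(v,v)=0$.
\end{itemize}
\end{defn}

If every closed admissible metric starts a smooth solution that satisfies $\CC$ for a short time, then the flow is tangent to $\CC$.

\begin{rem}\label{rem_local}
By Proposition~\ref{prop_close}, every admissible germ occurs in a closed admissible manifold. Since $T$ is local, the inequalities above then hold for \emph{all} admissible metrics, complete or not. We use this without further mention.
\end{rem}

Suppose $T$ has order at most $N\ge1$ near the jet of $g$ at $x$, and let $\sigma_\xi$ be the symbol of order $N$ of $DT_g$. By~\eqref{gauge} it annihilates $\xi\odot T_x^*M$, so it acts on $S^2T^*_xM/(\xi\odot T^*_xM)$. The flow is \textbf{parabolic} at $(g,x)$ if, for some such $N$ and all $\xi\ne0$, the eigenvalues of this action have negative real part.

Let $(B,b)$ be the simply connected $m$-dimensional space form of curvature $\kappa$. We take $\kappa=-1$ for the condition $\sec\le0$, and $\kappa=1$ for the others. The \textbf{model cylinder} is $g_0=b+dr^2$ on $B\times\R$. By symmetry,
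\[
T(g_0)=c_0\,b+c_1\,dr^2
\]
for constants $c_0,c_1$. We regard tensors on $B$ as $r$-independent tensors on $B\times\R$, and call the flow \textbf{frozen} if~\eqref{frozen} holds at $g_0$.

\begin{lem}\label{lem_frozen}
A frozen flow is not parabolic at the model cylinder.
\end{lem}
\begin{proof}
For $0\ne\xi\in T^*B$, formula~\eqref{frozen} shows that $\sigma_\xi$ maps $S^2T^*B$ into $\xi\odot T^*B$. Since $m\ge2$, the space $S^2T^*B$ has nonzero image in the quotient. Hence $0$ is an eigenvalue.
\end{proof}

\section{The linearized flow at a cylinder}\label{sec_linear}
In this section $\CC$ is $\sec\ge0$, $\Rm\ge0$ or $\sec\le0$, and $T$ is tangent to $\CC$. Thus $\kappa K'_g[T(g)]\ge0$ on the flat planes of admissible metrics.

Since $DT_{g_0}$ commutes with translations in $r$, there are finitely many differential operators $P_j$ on $B$, commuting with its isometries, such that
\[
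DT_{g_0}\big(f(r)k\big)=\sum_jf^{(j)}(r)\,P_jk .
\]

\begin{defn}
A linear operator $L$ on the symmetric $2$-tensors of $B$ obeys the \textbf{positive maximum principle} if $(Lk)_p(Y,Y)\ge0$ whenever $k\ge0$ near $p$ and $k_p(Y,Y)=0$.
\end{defn}

\begin{lem}\label{lem_pmp}
One can write $DT_{g_0}(k)=Lk+\Lie_{W(k)}b$, where $L$ and $W$ are differential operators on $B$ that commute with isometries, and $L$ obeys the positive maximum principle.
\end{lem}

\begin{proof}
We first show that $P_0k$ is a tensor on $B$. By invariance under $r\mapsto\pm r+\text{const}$, we have
\[
T(b+\epsilon k+dr^2)=S_\epsilon+f_\epsilon\,dr^2
\]
with $S_\epsilon,f_\epsilon$ defined on $B$. Over a relatively compact set this product is admissible for small $\epsilon$ of either sign, and all its planes $Y\wedge\partial_r$ are flat. By~\eqref{varK}, tangency says $\kappa\Hess f_\epsilon\le0$. As $f_0$ is constant, $\dot f=(P_0k)(\partial_r,\partial_r)$ has vanishing Hessian. Since $B$ has no nonzero parallel vector fields, $\dot f$ is constant. It depends locally on $k$, so cutting off $k$ gives $\dot f=0$.

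Now define a function and a $1$-form on $B$ by
\[
f(k)=(P_2k)(\partial_r,\partial_r),\qquad \theta(k)=(P_1k)(\,\cdot\,,\partial_r),
\]
and put $W(k)^\flat=\theta(k)-\frac12df(k)$ and $Lk=P_0k-\Lie_{W(k)}b$. Since $DT_{g_0}(r^2k)=r^2P_0k+2rP_1k+2P_2k$, formula~\eqref{varK} gives
\begin{equation}\label{Lformula}
K'_{g_0}\big[DT_{g_0}(r^2k)\big](Y,\partial_r)=-(Lk)(Y,Y)\qquad\text{at }r=0 .
\end{equation}

Suppose that $k\ge0$ near $p$ and $k_p(Y,Y)=0$. Fix $0<\eta\le1$ and set
\[
g_\epsilon=g_0+\epsilon h,\qquad h=-\kappa\,(r^2k+\eta r^4b).
\]
The slices $r=\text{const}$ have second fundamental form $-\kappa\epsilon(rk+2\eta r^3b)$. Write a bivector as $\omega=\alpha+\beta\wedge\partial_r$, with $\alpha,\beta$ tangent to $B$. Near $(p,0)$, the Gauss, Codazzi and radial curvature equations give
\[
\kappa R_{g_\epsilon}(\omega,\omega)\ge(1-C\epsilon)|\alpha|^2-C\epsilon|r||\alpha||\beta|+(6\eta\epsilon-C\epsilon^2)\,r^2|\beta|^2+\epsilon\,k(\beta,\beta),
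\]
with $C$ independent of $\epsilon$. The right side is nonnegative for $0\le\epsilon\ll\eta$, so $g_\epsilon$ is admissible near $(p,0)$.

At $(p,0)$ we have $K_{g_\epsilon}(Y,\partial_r)=\kappa\epsilon\,k(Y,Y)=0$. Therefore
\[
\Phi(\epsilon):=\kappa K'_{g_\epsilon}[T(g_\epsilon)](Y,\partial_r)\ge0
\]
for small $\epsilon\ge0$. Also $\Phi(0)=0$, so $\Phi'(0)\ge0$. By the chain rule,
\[
\Phi'(0)=\kappa K'_{g_0}[DT_{g_0}h](Y,\partial_r)+\kappa\,\partial_s\partial_\epsilon\big|_{s=\epsilon=0}K_{g_0+sT(g_0)+\epsilon h}(Y,\partial_r).
\]
The last term vanishes. Indeed, $g_0+sT(g_0)$ is again a product, and at $r=0$ the quantity being differentiated equals $\kappa\epsilon\,k(Y,Y)$ for all $s$. By~\eqref{Lformula}, the first term is $(Lk)_p(Y,Y)$ plus a fixed multiple of $\eta$. Letting $\eta\to0$ concludes the proof.
\end{proof}

\begin{lem}\label{lem_class}
Let $L$ be a linear differential operator on symmetric $2$-tensors of $B$ that commutes with isometries and obeys the positive maximum principle. Then
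\[
Lk=a\,\Delta k+a_0\,k+a_1(\tr k)\,b,\qquad a\ge0,\quad a_1\ge0 .
\]
\end{lem}

\begin{proof}
Fix $p$ and a unit vector $Y$ at $p$. Use normal coordinates $x$ at $p$, and a radially parallel orthonormal frame $e_i$ with $e_1(p)=Y$ and dual coframe $e^i$. Put $\Theta(k)=(Lk)_p(Y,Y)$.

If $q=O(|x|^3)$, then $|x|^2b+tq\ge0$ near $p$ for every $t\in\R$. Hence $\Theta(|x|^2b)+t\Theta(q)\ge0$ for all $t$, and $\Theta(q)=0$. So $L$ has order at most two.

If $q=O(|x|^2)$ and $q(e_1,e_1)\equiv0$, then
\[
|x|^2b+\sum_{i\ge2}e^i\otimes e^i+tq\ge0
\]
near $p$ for every $t$, as one sees from the Schur complement of the lower block. Again $\Theta(q)=0$. So the second order coefficient $A_\xi\in\operatorname{End}(S^2T_p^*B)$ of $L$ has the property that $(A_\xi k)(Y,Y)=0$ whenever $k(Y,Y)=0$.

Take $k=u\odot v$ with $u,v$ independent covectors. The quadratic form $A_\xi k$ vanishes on $\ker u$ and on $\ker v$, so it is a multiple of $k$. Thus $A_\xi$ is a scalar on each subspace $u\odot T_p^*B$. Any two of these subspaces intersect nontrivially and together they span, so $A_\xi$ is a scalar. By $O(m)$-invariance, $A_\xi=a|\xi|^2$.

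The operator $L-a\Delta$ has order at most one and $O(m)$-invariant coefficients. Its first order part vanishes because $-1\in O(m)$. By Schur's lemma it is therefore $k\mapsto a_0k+a_1(\tr k)b$.

Finally, $k=|x|^2b$ gives $a\ge0$. The tensor $k=e^2\otimes e^2$ has $\Delta k=0$ at $p$, and gives $a_1\ge0$.
\end{proof}

We can now state our first classification result.

\begin{thm}\label{thm_linear}
Let $n\ge3$, and let a natural flow be tangent to $\sec\ge0$, $\Rm\ge0$ or $\sec\le0$. Then there are constants $a\ge0$ and $c$, and a linear differential operator $W$ commuting with the isometries of $B$, such that
\begin{equation}\label{linear}
DT_{g_0}(k)=a\,\Delta_Lk+c\,k+\Lie_{W(k)}b
\end{equation}
for all symmetric $2$-tensors $k$ on $B$. In the case $\sec\le0$ we have $a=0$, so the flow is frozen.
\end{thm}

\begin{proof}
By the two lemmas and~\eqref{Lich},
\[
DT_{g_0}(k)=a\Delta_Lk+ck+(a_1-2a\kappa)(\tr k)\,b+\Lie_{W(k)}b .
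\]
Take $k=\Hess\varphi=\frac12\Lie_{\nabla\varphi}b$. The left side equals $c_0\Hess\varphi$ by~\eqref{gauge}, and $\Delta_Lk=\Hess\Delta\varphi$. So $(a_1-2a\kappa)(\Delta\varphi)\,b$ is a Lie derivative of $b$ for every $\varphi$.

A Lie derivative leaves the constant scalar curvature of $b$ unchanged to first order. On the other hand, $\psi b$ changes it by $-(m-1)(\Delta\psi+m\kappa\psi)$, which is not zero for all $\psi=\Delta\varphi$. Hence $a_1=2a\kappa$, and~\eqref{linear} follows. If $\kappa=-1$, the inequalities $a,a_1\ge0$ force $a=0$.
\end{proof}

\begin{rem}
Ricci flow has $a=1$. Up to a change of time scale and terms of the form~\eqref{frozen}, it is therefore the only candidate for preserving $\Rm\ge0$, at the level of~\eqref{linear}.
\end{rem}

\section{Nonnegative sectional curvature}\label{sec_sec}
It remains to determine $a$ when $\kappa=1$. This cannot be done near the cylinder alone. We compare different cylinders by connecting them, along flat strips, to one and the same germ.

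\begin{thm}\label{thm_sec}
For $n\ge4$, every natural flow tangent to $\sec\ge0$ is frozen.
\end{thm}

\begin{proof}
We show in four steps that $a=0$ in~\eqref{linear}.

\paragraph{1. The test metrics.}
Since $m\ge3$, we may regard $B$ as the unit sphere in $\mathbb H\oplus\R^{m-3}$, where $\mathbb H$ denotes the quaternions. The Killing fields
\[
X(q,z)=(iq,0),\qquad Y(q,z)=(qj,0)
\]
commute. The great circle $\gamma(y)=(e^{yj},0)$ is a unit speed orbit of $Y$, and along it
\begin{equation}\label{XY}
|X|=1,\qquad\langle X,Y\rangle=0,\qquad|\nabla_YX|=1 .
\end{equation}

Given $\lambda\in(0,1)$, choose a smooth concave function $w$ on $[0,\infty)$ with $w(r)=r$ for $r\le1$ and $w(r)=\lambda^{-1/2}$ for large $r$. Let $\Sigma$ be $\R^2$ with the nonnegatively curved metric $dr^2+w(r)^2d\theta^2$, and let $U=\{q\ne0\}\subset B$. The circle generated by $X+\partial_\theta$ acts freely and isometrically on $U\times\Sigma$. Let $(M,g)$ be the Riemannian quotient, which has dimension $n$.

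By O'Neill's formula $g$ has $\sec\ge0$. Every horizontal space contains a plane tangent to $B$, so the scalar curvature is positive. Thus $g$ is admissible. The field $Y$ descends to a Killing field of $g$.

\paragraph{2. Concavity along a flat strip.}
The surface $(y,r)\mapsto(\gamma(y),(r,0))$, with $r\in\R$, is flat and totally geodesic in $U\times\Sigma$. It is horizontal by~\eqref{XY}. So it projects to a totally geodesic immersed surface $F$ in $M$, with metric $dy^2+dr^2$ and $\partial_y=Y$. In particular $K_g(\partial_y,\partial_r)=0$.

Let $h=T(g)$, which is $Y$-invariant by covariance. For the metric $g+sh$, the second fundamental form of $F$ is $O(s)$. By the Gauss equation, $K'_g[h](\partial_y,\partial_r)$ is therefore the variation of the intrinsic curvature of $F$. The components of $h|_F$ do not depend on $y$, so
\[
K'_g[h](\partial_y,\partial_r)=-\tfrac12\tau''(r),\qquad\tau(r):=T(g)(Y,Y)\big|_F .
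\]
Tangency says that $\tau$ is concave on $\R$.

\paragraph{3. The ends of the strip.}
For $r\ne0$, the map $(x,r)\mapsto[x,(r,0)]$ is a local diffeomorphism into $M$. It pulls $g$ back to
\[
dr^2+b-\frac{X^\flat\otimes X^\flat}{|X|^2+w(|r|)^2}.
\]
For large $|r|$ this is the product $b_\lambda+dr^2$, where
\[
b_\lambda=b-\frac{\lambda\,X^\flat\otimes X^\flat}{1+\lambda|X|^2}.
\]
By locality, $\tau(r)=T(b_\lambda+dr^2)(Y,Y)|_\gamma$ for large $|r|$. A concave function that is constant near both $+\infty$ and $-\infty$ is constant. Hence
\[
T(b_\lambda+dr^2)(Y,Y)\big|_\gamma=\tau(0).
\]
Near $r=0$ the metric $g$ does not depend on $\lambda$, so neither does $\tau(0)$. The family $b_\lambda$ is smooth through $\lambda=0$, and differentiating there gives
\begin{equation}\label{cheeger}
DT_{g_0}(k)(Y,Y)=0\quad\text{along }\gamma,\qquad\text{for }k=X^\flat\otimes X^\flat .
\end{equation}

\paragraph{4. Evaluation of the linearized flow.}
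We compute the left side of~\eqref{cheeger} from~\eqref{linear}. The tensor $k$ is $Y$-invariant, hence so is $W(k)$. Since $\gamma$ is a geodesic,
\[
(\Lie_{W(k)}b)(Y,Y)=2\,Y\langle W(k),Y\rangle=0\quad\text{along }\gamma .
\]
By~\eqref{XY} and the skew symmetry of $\nabla X$, along $\gamma$ we have $k(Y,Y)=0$, $\tr k=1$ and
\[
(\Delta k)(Y,Y)=2\sum_i\langle\nabla_{e_i}X,Y\rangle^2=2|\nabla_YX|^2=2 .
\]
So $(\Delta_Lk)(Y,Y)=4$ by~\eqref{Lich}, and~\eqref{cheeger} reads $4a=0$.
\end{proof}

\section{Nonnegative Ricci curvature}\label{sec_ric}
For Ricci curvature every harmonic function on the cross-section yields an admissible perturbation, of either sign. This turns tangency into an equality and gives a nonlinear result.

\begin{thm}\label{thm_ric}
Let $n\ge4$, and let a natural flow be tangent to $\Ric\ge0$. Then, for every metric $b$ of dimension $n-1$ with $\Ric_b>0$,
\begin{equation}\label{ricformula}
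T(b+dr^2)=c_0\,b+c_1\,dr^2+\Lie_{V(b)}b .
\end{equation}
Here the constants $c_0,c_1$ do not depend on $b$, and the vector field $V(b)$ depends locally, covariantly and smoothly on $b$. In particular, the flow is frozen.
\end{thm}

\begin{proof}
In this proof $(B,b)$ denotes a general cross-section with $\Ric_b>0$.

\paragraph{1. Insertion of a round piece.}
The statement is local. By Proposition~\ref{prop_close}, applied in dimension $m\ge3$, we may assume that $B$ is closed and connected.

We may also assume that $b$ equals the unit round metric $b^\circ$ near some point $p'$ away from the germ under study. For this we use the cutoff argument of~\cite{GY}. In normal coordinates at $p'$, the metrics $b$ and $b^\circ$ agree to first order. Given $\eta>0$, there is a cutoff $\chi$, equal to $1$ near $0$ and supported in an arbitrarily small ball, with $|x||\partial\chi|+|x|^2|\partial^2\chi|\le\eta$. In that ball the Ricci tensor of $\chi b^\circ+(1-\chi)b$ is
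\[
\chi\Ric_{b^\circ}(p')+(1-\chi)\Ric_b(p')+O(\eta)+o(1),
\]
where $o(1)$ refers to the radius. It is positive when $\eta$ and the radius are small.

\paragraph{2. Warped products.}
For a function $u$ close to $1$, put $g_u=b+u^2dr^2$. The Ricci tensor of $g_u$ has no mixed components, and
\[
\Ric_{g_u}(\partial_r,\partial_r)=-u\Delta u,\qquad\Ric_{g_u}|_{TB}=\Ric_b-u^{-1}\Hess u .
\]
Covariance under the affine maps of $r$ gives
\[
T(g_u)=S(u)+2\tau(u)\,u^2dr^2,
\]
where the tensor $S(u)$ and the function $\tau(u)$ on $B$ are unchanged when $u$ is multiplied by a positive constant. To first order in $s$, the metric $g_u+sT(g_u)$ is the warped product of $b+sS(u)$ and $u(1+s\tau(u))$.

If $u$ is harmonic on an open set and is $C^2$-close to $1$, then $g_u$ is admissible there and $\Ric_{g_u}(\partial_r,\partial_r)=0$. Tangency then says
\begin{equation}\label{ricineq}
\Delta'_b[S(u)]\,u+\Delta\big(\tau(u)\,u\big)\le0 .
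\end{equation}

\paragraph{3. An identity for harmonic functions.}
For $u=1$, inequality~\eqref{ricineq} says that $\tau(1)$ is superharmonic on the closed manifold $B$. So it is constant, and its value on the round piece shows that $2\tau(1)=c_1$. In particular~\eqref{ricineq} is an equality for $u=1$.

Put $S=S(1)$, and let $\Lambda$ be the linearization of $\tau$ at $u=1$. It is a scalar differential operator on $B$ with $\Lambda1=0$. For a local harmonic function $\varphi$, we may take $u=1+\epsilon\varphi$ with $\epsilon$ small and of either sign. The derivative of the left side of~\eqref{ricineq} at $\epsilon=0$ must then vanish:
\begin{equation}\label{ricid}
\Delta'_b[S]\varphi+\Delta(\Lambda\varphi)=0\qquad\text{for every harmonic germ }\varphi .
\end{equation}

\paragraph{4. Reduction to first order.}
By Lemma~\ref{lem_normal}, there are unique trace-free symmetric tensors $\Lambda_j$ such that $\Lambda$ agrees on harmonic germs with
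\[
\Lambda^\circ=\sum_j\langle\Lambda_j,\nabla^j\,\cdot\,\rangle .
\]
By uniqueness the $\Lambda_j$ are invariant under local isometries of $b$. A trace-free symmetric $O(m)$-invariant tensor of positive rank is zero, so $\Lambda_j$ vanishes on the round piece for $j\ge1$. Also $\Lambda_0=\Lambda1=0$.

Suppose that the largest index $N$ with $\Lambda_N\not\equiv0$ satisfies $N\ge2$. On harmonic germs, $\Delta\Lambda$ agrees with the commutator $[\Delta,\Lambda^\circ]$. This has order at most $N+1$, and its leading coefficient is twice the symmetrization of $\nabla\Lambda_N$. The other term of~\eqref{ricid} has order at most $2<N+1$. So, by Lemma~\ref{lem_normal}, the symmetrization of $\nabla\Lambda_N$ has no trace-free part.

Thus $\Lambda_N$ is a conformal Killing tensor, just as for the symmetries of the Laplacian in~\cite{Ea}. It vanishes on an open set, hence everywhere by Theorem~\ref{thm_ckt}. This is a contradiction. Therefore $\Lambda\varphi=V\varphi$ on harmonic germs, where $V=\Lambda_1$ is a vector field.

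\paragraph{5. Conclusion.}
Covariance of the Laplacian gives $\Delta'_b[\Lie_Vb]\varphi=V(\Delta\varphi)-\Delta(V\varphi)$. So~\eqref{ricid} becomes
\[
\Delta'_b[S-\Lie_Vb]\,\varphi=0\qquad\text{for every harmonic germ }\varphi .
\]
By~\eqref{varLap} and Lemma~\ref{lem_normal}, the trace-free part of $S-\Lie_Vb$ vanishes. Write $S-\Lie_Vb=\mu b$. What remains is $(\frac m2-1)\langle d\mu,d\varphi\rangle=0$. Since $m\ge3$, the function $\mu$ is constant. On the round piece $V=0$, so $\mu=c_0$. This proves~\eqref{ricformula}.

The field $V=V(b)$ is obtained from the coefficients of $\Lambda$ by finitely many differentiations and algebraic operations. It therefore depends locally and smoothly on $b$. It vanishes for the round metric, and linearizing~\eqref{ricformula} there gives~\eqref{frozen}.
\end{proof}

\section{Non-existence of curvature preserving parabolic flows}\label{sec_main}
Call a flow \textbf{well posed at $g$} if the following holds whenever $g_j\to g$ in $C^\infty$. The metric $g$ and the metrics $g_j$, for large $j$, start smooth solutions on a common time interval, and $g_j(t)\to g(t)$ in $C^2$ for each $t$ in that interval.

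\begin{thm}\label{thm_main}
Let $\CC$ be $\sec\ge0$ or $\Ric\ge0$ with $n\ge4$, or $\sec\le0$ with $n\ge3$. Consider a natural flow that is parabolic at the model cylinder or, more generally, is not frozen. Then there is a closed admissible manifold $(M,g)$, with $M=S^n$ in the first two cases, that has the following properties.
\begin{enumerate}
\item[\textbf{(a)}] Every smooth solution with $g(0)=g$ violates $\CC$ for all small $t>0$.
\item[\textbf{(b)}] The metric $g$ is a $C^\infty$ limit of metrics with $\sec>0$, $\Ric>0$ or $\sec<0$, respectively.
\item[\textbf{(c)}] If the flow is well posed at $g$, then it evolves some metric satisfying the strict inequality to one that violates $\CC$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem_frozen} the flow is not frozen. By Theorems~\ref{thm_linear}, \ref{thm_sec} and~\ref{thm_ric}, it is not tangent to $\CC$. So there is an admissible germ with a flat plane, or a null vector of $\Ric$, whose curvature has a derivative of the wrong sign in the direction $T(g)$. Closing up this germ by Proposition~\ref{prop_close} gives (a) and (b). For (c), fix a small $t>0$ and note that violating $\CC$ is an open condition in $C^2$.
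\end{proof}

\begin{rem}
The radius of the model cylinder is immaterial, since $T(g)$ may be replaced by $\rho^{-2}T(\rho^2g)$. Only the initial time enters the proofs, so $T$ may also depend on $t$. Normalizing by a spatially constant multiple of $g$ does not affect tangency.
\end{rem}

\subsection{Examples}
The theorem applies to the Ricci--Bourguignon flows in their parabolic range~\cite{RB}, to the higher order parabolic flows of~\cite{BH,St}, and to any nonlinear modification of them that remains parabolic at one cylinder.

It also covers degenerate equations. For instance, the Yamabe flow is not frozen, because $DT_{g_0}(k)$ has a nonzero $dr^2$ component for general $k$.

Ricci flow is well posed at every closed metric~\cite{BGI}. So (c) shows, as a special case, that it fails to preserve $\sec>0$ on $S^n$ for every $n\ge4$.

\subsection{Sharpness of the hypotheses}
The dimension bounds cannot be lowered. Ricci flow preserves $\sec\ge0$ and $\Ric\ge0$ in dimension three, and it preserves $\sec\le0$ on surfaces.

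Nor can parabolicity be required only where the strict inequality holds. Let
\[
T(g)=-2\psi\Ric,\qquad\psi=(\det\nolimits_g\Ric)^3 .
\]
The $2$-jet of $T(g)$ vanishes wherever $\Ric$ is degenerate, so this flow is tangent to $\Ric\ge0$. Where $\Ric>0$, its symbol at a unit covector $\xi$ acts on $S^2(\xi^\perp)$ by
\[
k\mapsto-\psi\big(k+\varpi(k)\Ric|_{\xi^\perp}\big),\qquad\varpi(k)=3\big\langle\Ric^{-1},\,k+(\tr k)\,\xi\otimes\xi\big\rangle .
\]
The eigenvalues are $-\psi$ and $-\psi\,(1+\varpi(\Ric|_{\xi^\perp}))$, which are both negative. So the flow is parabolic wherever $\Ric>0$. It vanishes on all cylinders, in accordance with Theorem~\ref{thm_ric}. The cross curvature flow also vanishes on products of a surface with a line.

\section{Conclusions}
We have shown that the failure of Ricci flow to preserve $\sec\ge0$ and $\Ric\ge0$ above dimension three, and $\sec\le0$ above dimension two, is shared by every natural parabolic flow. In each case the obstruction appears on the cylinder over a space form. For sectional curvature, the maximum principle leaves only Ricci flow as a candidate at the linear level, and this candidate is then excluded. For Ricci curvature, a flow preserving the condition cannot change the geometry of any Ricci-positive cross-section except by scaling.

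Our results do not cover nonlocal procedures, equations that depend on an orientation or on auxiliary fields, or equations that are not smooth up to the admissible part of the boundary of the curvature condition. It also remains open whether Theorem~\ref{thm_sec} has a nonlinear version like Theorem~\ref{thm_ric}.

\appendix
\section{Closing up a germ of a metric}
The constructions below are explicit versions of the doubling of a convex domain~\cite{Pe} and of the warping technique of~\cite{FJ}.

\begin{prop}\label{prop_close}
Let $n\ge3$, and let $g$ be admissible near a point $p$. Then a neighbourhood of $p$ embeds isometrically in a closed admissible manifold $(\tilde M,\tilde g)$, with $\tilde M=S^n$ unless $\CC$ is $\sec\le0$. If $g$ satisfies the strict form of $\CC$, then so does $\tilde g$. For $\sec\ge0$, $\Ric\ge0$ and $\sec\le0$, the metric $\tilde g$ is a $C^\infty$ limit of metrics satisfying the strict form.
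\end{prop}

\begin{proof}
Consider a metric $ds^2+\gamma_s$ with curvature $R$, and put $\II=\frac12\partial_s\gamma_s$. For a function $\phi(u)$, let
\[
\tilde g=du^2+\gamma_{\phi(u)} .
\]
Let $D$ be the linear map that fixes vectors tangent to the slices and sends $\partial_u$ to $\phi'\partial_s$. The Gauss, Codazzi and radial curvature equations give
\begin{equation}\label{reparam}
\tilde R=D^*R+\tfrac12(1-\phi'^2)\,\II\wedge\II-\phi''\,\II\wedge du^2 .
\end{equation}
Here $\wedge$ is the Kulkarni--Nomizu product, normalized so that $\frac12g\wedge g$ has constant curvature $1$. We start from polar coordinates $g=ds^2+\gamma_s$ at $p$, in which $\II=(s^{-1}+O(s))\gamma_s$ is positive for small $s$.

\paragraph{1. Nonnegative curvature.}
Fix a small $\rho>0$. Choose a concave function $\phi\colon(0,2u_0)\to(0,\rho)$ with $\phi(u)=u$ near $0$, $\phi(2u_0-u)=\phi(u)$ and $\phi''(u_0)<0$. Then $\tilde g$ is a smooth metric on $S^n$ that contains a neighbourhood of $p$. Moreover $|\phi'|\le1$, and $\phi'$ vanishes only at $u_0$.

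The last two terms of~\eqref{reparam} are nonnegative curvature operators, and their sum is positive at $u_0$. Away from $u_0$ the map $D$ is invertible. This proves admissibility, and the assertion on strict inequalities, for $\sec\ge0$ and $\Rm\ge0$.

For Ricci curvature put $H=\tr\II$. Contracting~\eqref{reparam} gives
\[
\widetilde{\Ric}=D^*\Ric+(1-\phi'^2)\big(H\,\II-\II^2-R(\,\cdot\,,\partial_s,\partial_s,\,\cdot\,)\big)-\phi''\,(\II+H\,du^2).
\]
The middle bracket equals $((n-2)s^{-2}+O(1))\gamma_s$, which is positive on the slices for small $\rho$. So the same reasoning applies.

\paragraph{2. Nonpositive curvature.}
Fix $\rho$ with $\II>0$ for $s\le3\rho$, and let $\gamma^\circ$ be the unit round metric on $S^{n-1}$. Replace $\gamma_s$ by
\[
\chi(s)\gamma_s+A(s)\gamma^\circ .
\]
Here $\chi=1$ for $s\le2\rho$ and $\chi=0$ for $s\ge3\rho$. The function $A$ vanishes for $s\le\rho$, has $A'>0$ for $s>\rho$, and has $A'$ large on $[2\rho,3\rho]$. The new family still has $\II>0$.

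Let $\phi$ solve $\phi'=v(\phi)$ with $\phi(0)=0$, so that $\phi''=vv'$. We take $v$ nondecreasing and equal to $1$ near $0$, with $v\ge N$ and $v'\ge Nv$ on $[\rho,4\rho]$.

For $s\le\rho$, all three terms of~\eqref{reparam} have $\sec\le0$, and $D$ is invertible. For $\rho\le s\le4\rho$ and a nonzero bivector $\omega=\alpha+\beta\wedge\partial_u$,
\[
\tilde R(\omega,\omega)\le C\big(|\alpha|^2+v^2|\beta|^2\big)-c\,(v^2-1)|\alpha|^2-c\,vv'|\beta|^2 ,
\]
with $C,c>0$ independent of $N$. This is negative when $N$ is large.

For $3\rho\le s\le4\rho$ the metric has the form $du^2+w(u)^2\gamma^\circ$ with $w'>0$. Writing $w'=q(w)$, negative curvature means $q>1$ and $dq/dw>0$. Extend $q$ so that these inequalities persist and $q=\sqrt{1+w^2}$ for large $w$. The result is an admissible metric on $\R^n$ that is isometric, outside a compact set, to the exterior of a ball in $H^n$.

Closed hyperbolic $n$-manifolds contain arbitrarily large embedded balls, by~\cite{Bo} and residual finiteness. Inserting our metric in such a ball gives $(\tilde M,\tilde g)$.

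\paragraph{3. Approximation.}
On a small ball where $\Hess s^2\ge g$, put $g_\delta=e^{\mp2\delta s^2}g$, with the lower sign for $\sec\le0$. By the conformal change formulas, $g_\delta$ satisfies the strict inequality for small $\delta>0$. The choices made above for $g$ also serve for $g_\delta$, and the resulting metrics depend smoothly on $\delta$.
\end{proof}

\section{Harmonic germs and conformal Killing tensors}

\begin{lem}\label{lem_harmonic}
Let $p$ be a point of a Riemannian manifold $(B,b)$. Every homogeneous harmonic polynomial on $T_pB$ is the leading Taylor term of a harmonic function defined near $p$.
\end{lem}

\begin{proof}
Let $\mathcal H$ be the space of Euclidean harmonic polynomials of degree at most $j$. In normal coordinates, the metrics $b_{ik}(\epsilon x)\,dx^idx^k$ converge smoothly to the Euclidean metric on the closed unit ball as $\epsilon\to0$. The solutions of their Dirichlet problems with boundary values in $\mathcal H$ therefore converge smoothly to the elements of $\mathcal H$. Undoing the dilation, we see that the space $J$ of $j$-jets at $p$ of harmonic germs has $\dim J\ge\dim\mathcal H$.

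The leading term of a harmonic germ is a harmonic polynomial. So, if $J$ is filtered by the order of vanishing, the associated graded space embeds in $\mathcal H$. By the dimension count it equals $\mathcal H$.
\end{proof}

\begin{lem}\label{lem_normal}
Every scalar linear differential operator $P$ of finite order on $(B,b)$ can be written as
\[
P=\sum_j\langle P_j,\nabla^j\,\cdot\,\rangle+Q\Delta ,
\]
where $Q$ is a differential operator and $P_j$ is a trace-free symmetric tensor of rank $j$. The $P_j$ are unique, and they all vanish if and only if $P$ annihilates all harmonic germs.
\end{lem}

\begin{proof}
Existence follows by induction on the order, on splitting the principal symbol into a trace-free part and a multiple of $|\xi|^2$.

Suppose that some $P_j(p)$ is nonzero, and take the largest such $j$. By Lemma~\ref{lem_harmonic} there is a harmonic germ $\varphi$ with leading term $P_j(p)(x,\dots,x)$. Then $(P\varphi)(p)=j!\,|P_j(p)|^2\ne0$. This proves the last assertion, and with it uniqueness.
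\end{proof}

A trace-free symmetric tensor field is \emph{conformal Killing} if the symmetrization of its covariant derivative has no trace-free part.

\begin{thm}[{\cite[Theorem 1.1]{DS}}]\label{thm_ckt}
On a connected Riemannian manifold of dimension at least three, a trace-free conformal Killing tensor whose covariant derivatives of all orders $\ge0$ vanish at one point is identically zero.
\end{thm}

\end{document}
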